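\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fw}{\mathfrak w}
\newcommand{\X}{\mathcal X}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\supp}{supp}

\title[Benedicks' theorem and finite rank]{Benedicks' theorem for Fourier transforms of finite rank on nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the range of validity of the finite rank form of Benedicks' theorem on non-abelian simply connected nilpotent Lie groups. For supports of finite Haar measure it fails on every such group: there is a nonzero function with values $0,\pm1$ and support of arbitrarily small measure whose Fourier transform has rank at most one in every irreducible representation. For supports of finite measure modulo the centre it holds if and only if the group has square integrable representations modulo the centre. For supports that are compact modulo the centre it always holds.
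\end{abstract}

\maketitle

\section{Introduction}

The Fourier transform of $f\in L^1(\R^n)$ is
\[
\widehat f(\xi)=\int_{\R^n}f(x)e^{i\xi\cdot x}\,dx .
\]
By a theorem of Benedicks \cite{B} and of Amrein and Berthier \cite{AB}, the sets $\{f\ne0\}$ and $\{\widehat f\neq0\}$ can both have finite measure only if $f=0$. On a non-commutative group $G$ the Fourier transform is the family of operators
\[
\pi(f)=\int_Gf(x)\pi(x)\,dx,\qquad \pi\in\widehat G,
\]
and their ranks give another measure of its size. Arnal and Ludwig \cite{AL} proved, for a class of groups containing the simply connected nilpotent Lie groups, that
\begin{equation}\label{AL}
|\{f\ne0\}|<\infty\quad\text{and}\quad\int_{\widehat G}\rank\pi(f)\,d\mu(\pi)<\infty
\end{equation}
imply $f=0$. Here $\mu$ is the Plancherel measure.

Narayanan and Ratnakumar \cite{NR} found that on the Heisenberg group $\mathbb C^m\times\R$ the rank need not be integrable. If $f$ vanishes outside $A\times\R$ with $A$ compact, and $\pi(f)$ has finite rank in every infinite dimensional $\pi$, then $f=0$. For rank one they allowed $A$ of finite measure, using the theorem of Jaming \cite{Jam} and Janssen \cite{Jan} on Wigner distributions. Vemuri \cite{V} allowed $A$ of finite measure for all finite ranks. Chattopadhyay, Giri and Srivastava \cite{CGS} studied M\'etivier groups, and Ghosh and Srivastava \cite{GS1,GS2} extended Vemuri's result to groups of step two. When such a group has no square integrable representations, their hypothesis is that the projection of the support to the symplectic variables has finite measure \cite[Remark 6.10]{GS1}.

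Two questions are left by these results. Can the cylinder $A\times\R$ be replaced by an arbitrary set of finite Haar measure, as in \eqref{AL} and in the Euclidean theorem? On which nilpotent groups does the theorem for cylinders hold? To our knowledge the first question was open even for the Heisenberg group. We answer both.

From now on $G$ is a non-abelian, connected and simply connected nilpotent Lie group with centre $Z$. A function is \emph{supported on} a measurable set if it vanishes almost everywhere outside that set. The first question has a negative answer, already for rank one.

\begin{theorem}\label{T1}
Let $\varepsilon>0$.
\begin{enumerate}
\item[(i)] There is a measurable $f:G\to\{-1,0,1\}$ such that $0<|\{f\neq0\}|<\varepsilon$ and
\begin{equation}\label{rankone}
\rank\pi(f)\le1\qquad\text{for every }\pi\in\widehat G .
\end{equation}
\item[(ii)] Every $g\in L^1(G)$ coincides, outside a set of measure less than $\varepsilon$, with a function $f\in L^1(G)\cap L^\infty(G)$ satisfying \eqref{rankone}.
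\end{enumerate}
\end{theorem}

Thus integrability of the rank in \eqref{AL} cannot be replaced by boundedness on any of these groups.

For the second question, the \emph{cylinder with base} $A\subset G/Z$ is the preimage of $A$ in $G$. Here the answer depends on the group.

\begin{theorem}\label{T2}
The following are equivalent.
\begin{enumerate}
\item[(a)] $G$ has irreducible representations that are square integrable modulo $Z$.
\item[(b)] If $f\in L^1(G)$ is supported on a cylinder whose base has finite measure, and $\pi(f)$ has finite rank for $\mu$-almost every $\pi$, then $f=0$.
\end{enumerate}
If {\rm(a)} fails, there are nonzero $f\in L^1(G)\cap L^2(G)$, supported on cylinders with bases of arbitrarily small measure, such that $\pi(f)$ has finite rank for every $\pi\in\widehat G$.
\end{theorem}

For instance, (b) is false for the free step two group on three generators, for the Engel group, and for the groups of unitriangular matrices of size at least four. By contrast, the result of \cite{NR} for compact bases extends to all groups, one representation at a time.

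\begin{theorem}\label{T3}
Let $f\in L^1(G)$ be supported on a cylinder with compact base, and let $\pi\in\widehat G$ be infinite dimensional. Then $\pi(f)$ is either zero or of infinite rank. In particular, if $\pi(f)$ has finite rank for $\mu$-almost every $\pi$, then $f=0$.
\end{theorem}

Our examples are obtained by adding faster and faster oscillations to a given function until its modulus is an integer almost everywhere. On the real line this scheme is due to Nazarov and Olevskii \cite{NO}, and Kislyakov and Perstneva \cite{KP} used it for correction theorems on abelian groups. Building the oscillations from small peaks recalls Aleksandrov's construction of inner functions \cite{A}. The main point is to find peaks that are concentrated at an arbitrarily small scale and have rank at most one in all representations at once, although $G$ may have no dilations. That a suitable Gaussian wave packet acts approximately with rank one is a familiar principle of the orbit method, see \cite{NV}. We make it exact with Kirillov's character formula and Dixmier's functional calculus \cite{D}.

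Section \ref{prelim} fixes the notation and lists the facts from representation theory that we use. Section \ref{cyl} contains the positive results. The iteration is carried out in Section \ref{round}, and Sections \ref{P1} and \ref{P2} apply it to Theorems \ref{T1} and \ref{T2}. A uniform version of Dixmier's calculus is proved in the Appendix.

\section{Notations and Preliminaries}\label{prelim}

We identify $G$ with its Lie algebra $\g$ by the exponential map. Then $x^{-1}=-x$, the group $Z$ is the centre $\z$ of $\g$, and Haar measure is Lebesgue measure. Let $n$ be the dimension and $r$ the step of $\g$. We fix a Euclidean norm on $\g$ and write
\[
L_xf(y)=f(x^{-1}y),\qquad f^*(x)=\overline{f(-x)},\qquad \widehat f(\eta)=\int_\g f(x)e^{i\eta(x)}dx\quad(\eta\in\g^*),
\]
\[
f^\lambda(x)=\int_\z f(x+z)e^{i\lambda(z)}dz\quad(\lambda\in\z^*).
\]
Note that $\pi(L_xf)=\pi(x)\pi(f)$. Every irreducible unitary representation is equivalent to some $\pi_\xi$, $\xi\in\g^*$, which depends only on the coadjoint orbit $O_\xi$ and satisfies $\pi_\xi(z)=e^{i\xi(z)}$ for $z\in Z$. Its complex conjugate is $\pi_{-\xi}$. The operator $\pi_\xi(f)$ is compact for $f\in L^1(G)$, and $f=0$ if $\pi(f)=0$ for $\mu$-almost every $\pi$. We refer to \cite{CG} for this theory, and use three further results.

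\medskip\noindent\emph{Invariant polynomials} \cite[Section 4.6]{CG}. For $X\in\g$ put $\partial_Xf=\frac d{dt}L_{tX}f|_{t=0}$, and extend $\partial$ to the enveloping algebra. Let $q$ be a $G$-invariant polynomial on $\g^*$, homogeneous of degree $k$, and let $\widetilde q$ be its symmetrization. Then $D_q=i^{-k}\partial_{\widetilde q}$ satisfies
\begin{equation}\label{casimir}
\pi_\xi(D_qf)=q(\xi)\,\pi_\xi(f),\qquad f\in\mathcal S(\g),\ \xi\in\g^*.
\end{equation}

\noindent\emph{The character formula} \cite[Sections 3.1, 4.2, 4.3]{CG}. Let $\mathfrak r_\xi$ be the radical of the form $\xi([\cdot,\cdot])$. There are a nonempty $G$-invariant Zariski open cone $U\subset\g^*$ and a subspace $\fv\subset\g$, of dimension $2d$, with the following properties. For $\xi\in U$ we have $\g=\fv\oplus\mathfrak r_\xi$, and restriction to $\fv$ is a diffeomorphism $O_\xi\to\fv^*$, with inverse $\eta_\xi$. The Pfaffian $\Pf(\xi)$ of $\xi([\cdot,\cdot])$ on $\fv$ is an invariant polynomial, homogeneous of degree $d$, and
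\begin{equation}\label{char}
\tr\pi_\xi(f)=\frac1{(2\pi)^d|\Pf(\xi)|}\int_{\fv^*}\widehat f(\eta_\xi(\zeta))\,d\zeta,\qquad f\in\mathcal S(\g),\ \xi\in U.
\end{equation}
The Pfaffian and $d\zeta$ are computed with the same, arbitrary, basis of $\fv$.

\medskip\noindent\emph{Square integrability} \cite{MW}. Condition (a) of Theorem \ref{T2} holds if and only if every invariant polynomial depends only on $\xi|_\z$. In that case, for almost every $\lambda\in\z^*$ there is a unique $\pi\in\widehat G$ with central character $e^{i\lambda}$, and $\mu$ is equivalent to $d\lambda$. This $\pi$ is square integrable modulo $Z$, with a formal degree $d_\pi$. The map $F\mapsto d_\pi^{1/2}\int_{G/Z}F(x)\pi(x)\,dx$ extends to a unitary map from
\[
L^2_\lambda=\{F:\ F(x+z)=e^{-i\lambda(z)}F(x)\text{ for }z\in\z,\ |F|\in L^2(G/Z)\}
\]
onto the Hilbert--Schmidt operators.

\medskip
We shall rescale the group in two ways. Let $N$ be $\{0\}$ or $\z$, write $\g=\fw\oplus N$, and put $\delta_h(w+z)=hw+z$ for $0<h\le1$. Let $G_h$ be $\g$ with the product $x\cdot_hy=\delta_h^{-1}(\delta_hx\cdot\delta_hy)$. Its bracket $h^2\delta_h^{-1}[x,y]$ is a polynomial in $h$ vanishing at $h=0$. Hence $x\cdot_hy$ is a polynomial in $(h,x,y)$, and $G_0$ is the abelian group $\g$. The map
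\[
J_ha=(\det\delta_h)^{-1}\,a\circ\delta_h^{-1}
\]
is an isometric $*$-isomorphism of $L^1(G_h)$ onto $L^1(G)$, and
\begin{equation}\label{fields}
J_h^{-1}\partial_{\delta_hX}J_h=-X\cdot\nabla+hV_{X,h},
\end{equation}
where $V_{X,h}$ is a vector field with coefficients polynomial in $(h,x)$.

Let $\tau_h(x)$ be the least $j\ge1$ such that $x$ is a product in $G_h$ of $j$ elements of the closed unit ball. Uniformly for $0\le h\le1$,
\begin{equation}\label{tau}
\tau_h(x\cdot_hy)\le\tau_h(x)+\tau_h(y),\qquad \tau_h(x)\le1+|x|\le C\,\tau_h(x)^r .
\end{equation}
Indeed $x=(x/j)^j$, and by the Campbell--Hausdorff formula a product of $j$ elements is a sum of $O(j^r)$ iterated brackets of length at most $r$ with bounded coefficients.

\section{Functions supported on cylinders}\label{cyl}

\subsection{Compact bases}
As in \cite{NR}, we show that the vectors in the range of $\pi(f)$ are compactly supported in a suitable variable. We then observe that they are also analytic.

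\begin{proof}[Proof of Theorem \ref{T3}]
Suppose that $T=\pi(f)$ has finite rank. If $e^{i\lambda}$ is the central character of $\pi$ and $\g=\fw\oplus\z$, then
\[
T=\int_\fw f^\lambda(w)\pi(w)\,dw,
\]
and $f^\lambda$ is integrable and compactly supported on $\fw$.

Let $P$ be the closed normal subgroup on which $\pi$ is scalar. The connected nilpotent Lie group $G/P$ is nontrivial, so some $Y\in\g$ maps to a nonzero central element of its Lie algebra. Therefore
\[
\pi(x)\pi(tY)\pi(x)^{-1}=e^{it\chi(x)}\pi(tY),\qquad x\in G,\ t\in\R,
\]
with a continuous homomorphism $\chi:G\to\R$, and $\chi\ne0$ by Schur's lemma. Thus $\pi(x)$ shifts the spectrum of a vector, relative to the unitary group $\pi(tY)$, by $-\chi(x)$. It follows that $T$ preserves the dense subspace of vectors with bounded spectrum. The analytic vectors form another dense subspace \cite{N}.

An operator of finite rank maps every dense subspace onto its range. So any $u$ in the range of $T$ has bounded spectrum, and also equals $Tv$ for an analytic vector $v$. The function
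\[
x\mapsto\langle\pi(x)u,u\rangle=\int_\fw f^\lambda(w)\langle\pi(xw)v,u\rangle\,dw
\]
is real analytic and vanishes when $|\chi(x)|$ is large. It therefore vanishes at the identity, and $u=0$. The last assertion follows because $\mu$-almost every $\pi$ is infinite dimensional.
\end{proof}

\subsection{Bases of finite measure and square integrable representations}\label{SI}
We prove that (a) implies (b) in Theorem \ref{T2}. The argument is that of Amrein and Berthier \cite{AB}, as adapted in \cite{AL,GS2}.

Let $f$ be as in (b). For almost every $\lambda$ the corresponding $\pi$ is square integrable and $T=\pi(f)$ has some finite rank $m$. Put $F=f^\lambda$. When $\phi\in C_c(G)$ runs through an approximate identity, the functions $F*\phi$ are bounded in $L^2_\lambda$, since their transforms are $T\pi(\phi)$. Hence $F\in L^2_\lambda$.

Let $e_1,\dots,e_m$ be an orthonormal basis of $(\ker T)^\perp$. Then $F$ belongs to the left invariant space $\mathcal M$ of functions
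\[
H(x)=\sum_{i=1}^m\langle w_i,\pi(x)e_i\rangle ,
\]
with arbitrary vectors $w_i$. The orthogonality relations give $\|H\|_2^2=d_\pi^{-1}\sum\|w_i\|^2$, so $|H(x)|^2\le md_\pi\|H\|_2^2$. Any orthonormal family in $\mathcal M$ therefore satisfies $\sum_k|H_k(x)|^2\le md_\pi$. Consequently the elements of $\mathcal M$ supported on a cylinder with base $A'$ form a space of dimension at most $md_\pi|A'|$.

Suppose that $A=\{F\ne0\}\subset G/Z$ has positive measure. If $A\subset A'$ and $|A'|<\infty$, the continuous function $x\mapsto|xA\setminus A'|$ vanishes at the identity and tends to $|A|$ at infinity in the connected noncompact group $G/Z$. Starting from $x_0=0$, we can thus choose $x_j$ such that
\[
0<\Big|x_jA\setminus\bigcup_{i<j}x_iA\Big|<2^{-j},\qquad j\ge1 .
\]
The functions $L_{x_j}F\in\mathcal M$ are linearly independent, and $\bigcup_jx_jA$ has finite measure. This is a contradiction. Hence $f^\lambda=0$ for almost every $\lambda$, and $f=0$.

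\section{A Rounding Lemma}\label{round}

We treat two settings together.
\begin{itemize}
\item[(I)] $N=\{0\}$ and $\X=L^1(G)\cap C_0(G)$, with norm $\|f\|_1+\|f\|_\infty$.
\item[(II)] $N=\z$ and $\X=\{f\in L^1(G)\cap L^2(G):f^\lambda=0\text{ for }\lambda\notin\Omega\}$, with norm $\|f\|_1+\|f\|_2$, where $\Omega\subset\z^*$ is a closed ball.
\end{itemize}
Define $[f]$ on $G/N$ by $[f](x)=\|f(x+\cdot)\|_{L^2(N)}$, so that $[f]=|f|$ in setting (I). In both settings
\begin{equation}\label{embed}
\|[f]\|_{L^1(G/N)}+\|[f]\|_{L^2(G/N)}\le C\|f\|_\X .
\end{equation}
In (II) this holds because $\|\phi\|_2\le C\|\phi\|_1$ for functions $\phi$ on $\z$ with spectrum in $\Omega$.

We call a sequence of linear subspaces $\V_k\subset\X$ \emph{oscillating} if there is $c>0$ with the following property. For every $g\in\X$ there are measurable functions $s_k:G/N\to[-1,1]$ with $s_kg\in\X$ and, as $k\to\infty$,
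\begin{equation}\label{osc}
s_k\to0\ \text{weak* in }L^\infty,\qquad\liminf\|s_kg\|_2\ge c\|g\|_2,\qquad\dist_\X(s_kg,\V_k)\to0 .
\end{equation}

\begin{lemma}\label{rounding}
Let $(\V_k)$ be oscillating, $f_0\in\X$ and $\varepsilon>0$. There are indices $k_0<k_1<\cdots$, with $k_0$ as large as we wish, and $u_j\in\V_{k_j}$, such that $f=f_0+\sum_{j\ge0}u_j$ converges in $L^1(G)$ and $L^2(G)$, the function $[f]$ is integer valued almost everywhere, and
\begin{equation}\label{size}
|\{[f]\neq0\}|\le\int_{G/N}\big([f_0]+[f_0]^2\big)+\varepsilon .
\end{equation}
In setting {\rm(I)} we can have $|f|\le1$ if $\|f_0\|_\infty<1$. If in addition $f_0$ is real and the $\V_k$ are closed under conjugation, we can also have $f$ real.
\end{lemma}

\begin{proof}
Let $Q$ be the function on $[0,\infty)$ that equals $t^2$ at the integers and is affine between consecutive integers. Then $t^2\le Q(t)\le t^2+t$ and $0\le Q'(t)\le2t+1$. Let $\rho(t)=\dist(t,\mathbb Z)/(2t)$, with $\rho(0)=1/2$. This function is continuous, with values in $[0,1/2]$.

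\underline{Step 1}: One correction. Given $f_j\in\X$, put $g_j=\rho([f_j])f_j\in\X$, so that $[g_j]=\frac12\dist([f_j],\mathbb Z)$. Take $s_k$ as in \eqref{osc} for $g_j$, and $v_k\in\V_k$ with $\|v_k-s_kg_j\|_\X\to0$. Since $f_j+s_kg_j$ is $f_j$ times a positive function on $G/N$,
\[
|f_j+s_kg_j|=|f_j|+s_k|g_j|,\qquad[f_j+s_kg_j]=[f_j]+s_k[g_j].
\]
The last value lies between the same consecutive integers as $[f_j]$. Hence
\[
Q([f_j+s_kg_j])=Q([f_j])+s_kQ'([f_j])[g_j],
\]
where $Q'([f_j])[g_j]$ is integrable, and is zero where $[f_j]$ is an integer. By \eqref{embed}, the functional $u\mapsto\int Q([u])$ is Lipschitz on bounded subsets of $\X$. From \eqref{osc} we obtain, for every measurable $E\subset G$,
\[
\int Q([f_j+v_k])\to\int Q([f_j]),\qquad\int_E|f_j+v_k|\to\int_E|f_j| .
\]
Moreover $v_k\to0$ weakly in $L^2(G)$, and $\liminf\|v_k\|_2\ge c\|g_j\|_2$.

Put $\varepsilon_j=2^{-j-1}\varepsilon$, and choose a compact $K_j\subset G$ with $\int_{G\setminus K_j}|f_j|\le\varepsilon_j$. For large $k_j$, the functions $u_j=v_{k_j}$ and $f_{j+1}=f_j+u_j$ satisfy
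\begin{gather}
\int Q([f_{j+1}])\le\int Q([f_j])+\varepsilon_j,\label{r1}\\
\sum_{i<j}|\langle u_i,u_j\rangle|\le\varepsilon_j,\qquad\|u_j\|_2\ge c\|g_j\|_2-\varepsilon_j,\label{r2}\\
\int_{G\setminus K_i}|f_{j+1}|\le\int_{G\setminus K_i}|f_j|+\varepsilon_j\qquad(i\le j).\label{r3}
\end{gather}

\underline{Step 2}: Passage to the limit. By \eqref{r1}, $\|f_j\|_2^2\le\int Q([f_0])+\varepsilon$ for all $j$. By \eqref{r2},
\[
\bigg|\Big\|\sum_{j=a}^bu_j\Big\|_2^2-\sum_{j=a}^b\|u_j\|_2^2\bigg|\le4\varepsilon_a .
\]
Therefore $\sum\|u_j\|_2^2<\infty$, and $f_j$ converges in $L^2(G)$ to some $f$. By \eqref{r3}, $\int_{G\setminus K_i}|f_j|\le3\varepsilon_i$ for $j\ge i$, so the convergence also holds in $L^1(G)$. The second part of \eqref{r2} gives $\|g_j\|_2\to0$, whence $\dist([f],\mathbb Z)=0$ almost everywhere. Thus $|\{[f]\ne0\}|\le\|f\|_2^2$, and \eqref{size} follows.

In setting (I), if $\|f_j\|_\infty<1$ then $\|f_j+s_kg_j\|_\infty\le(1+\|f_j\|_\infty)/2<1$. We can therefore also require $\|f_{j+1}\|_\infty<1$. In the real case we replace $v_k$ by its real part.
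\end{proof}

\section{Proof of Theorem \ref{T1}}\label{P1}

In this section $N=\{0\}$, so $\delta_hx=hx$. We first construct the peaks.

\begin{lemma}\label{peak}
There are $X_1\in\z$, $h_0>0$ and real continuous functions $\psi_h$, $0<h\le h_0$, such that
\begin{enumerate}
\item[(i)] $|\psi_h(x)|\le C_M(1+|x|/h)^{-M}$ for every $M$, and $\|\psi_h\|_2^2\ge ch^n$, with positive constants independent of $h$;
\item[(ii)] $\rank\pi_\xi(\psi_h)\le1$ for all $\xi\in\g^*$;
\item[(iii)] $\pi_\xi(\psi_h)=0$ unless $\frac12\le h^2|\xi(X_1)|\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a suitable degree, the homogeneous polynomials vanishing on $\g^*\setminus U$ form a nonzero finite dimensional space on which $G$ acts unipotently. It contains an invariant $q_0\ne0$. Choose $\ell\in\g^*$ and $X_1\in\z$ with $q_0(\ell)\neq0$ and $\ell(X_1)=1$. Then $\ell\in U$.

Choose a basis of $\fv$ that is symplectic for $\ell([\cdot,\cdot])$, so that $|\Pf(\ell)|=1$, and complete it with a basis of $\mathfrak r_\ell$. The statement does not depend on the norm or on the normalization of Haar measure, so we use those for which this basis is orthonormal. With $\nu=n-2d$, put
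\[
\Phi(x)=(2\pi)^{-d}(4\pi)^{-\nu/2}e^{-|x|^2/4},\qquad a_h=e^{-i\ell/h}\Phi,\qquad\varphi_h=J_ha_h .
\]
Then $a_h=a_h^*$. Fix a real $\kappa\in C_c^\infty(\R)$ with support in $[3/4,2]$ and $\kappa(1)=1$. Let $b_h=\kappa(a_h)\in L^1(G_h)$ be given by Lemma \ref{dix}, so that $\pi(J_hb_h)=\kappa(\pi(\varphi_h))$.

\underline{Step 1}: Convolution powers. In $G_h$ we have $a_h^{*k}=e^{-i\ell/h}\Phi_{k,h}$, where $\Phi_{1,h}=\Phi$ and
\[
\Phi_{k+1,h}(x)=\int\Phi(y)\,\Phi_{k,h}((-y)\cdot_hx)\,e^{-i\theta_h(y,x)}dy,\qquad\theta_h(y,x)=\frac{\ell\big(y+(-y)\cdot_hx-x\big)}h .
\]
The phase is a real polynomial in $(h,y,x)$, and $\theta_0(y,x)=-\frac12\ell([y,x])$. By \eqref{tau}, $1+|x|\le C(1+|y|)^r(1+|(-y)\cdot_hx|)^r$. Differentiating under the integral sign, we see by induction that $(\Phi_{k,h})_{0\le h\le1}$ is bounded in $\mathcal S(\g)$ for each $k$. By dominated convergence $\Phi_{k,h}\to\Phi_{k,0}$ pointwise as $h\to0$, and therefore also in $\mathcal S(\g)$.

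For $v\in\fv$, the substitution $y=v/2+y'$ gives
\[
\int_\fv e^{-|y|^2/4}e^{-|v-y|^2/4}e^{i\ell([y,v])/2}\,dy=(2\pi)^de^{-|v|^2/4}.
\]
Hence, for $v\in\fv$ and $w\in\mathfrak r_\ell$,
\begin{equation}\label{gauss}
\Phi_{k,0}(v+w)=(2\pi)^{-d}e^{-|v|^2/4}\,(4\pi k)^{-\nu/2}e^{-|w|^2/(4k)} .
\end{equation}

\underline{Step 2}: The spectrum of $J_hb_h$. By \eqref{fields},
\[
h^2\partial_XJ_h(e^{-i\ell/h}a)=J_h\big(e^{-i\ell/h}(i\ell(X)a+hR_{X,h}a)\big),
\]
where $R_{X,h}$ is a differential operator with coefficients polynomial in $(h,x)$. If $q$ is invariant and homogeneous of degree $k$, iteration gives $\|h^{2k}D_q\varphi_h-q(\ell)\varphi_h\|_1\le C_qh$. By \eqref{casimir},
\[
|q(h^2\xi)-q(\ell)|\,\|\pi_\xi(\varphi_h)\|\le C_qh,\qquad\xi\in\g^*.
\]
Suppose that $\pi_\xi(J_hb_h)\neq0$. Then $\|\pi_\xi(\varphi_h)\|\ge3/4$. We apply the last inequality to $q_0$, to $\Pf$ and to $\xi\mapsto\xi(X_1)$. For small $h$, independently of $\xi$, this yields
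\begin{equation}\label{local}
\xi\in U,\qquad|\Pf(h^2\xi)|\ge1-Ch,\qquad\tfrac12\le h^2\xi(X_1)\le2 .
\end{equation}

\underline{Step 3}: The rank. Let $\xi$ satisfy \eqref{local}. The Euclidean Fourier transform of $\varphi_h*\varphi_h$ at $\eta$ is $\widehat\Phi_{2,h}(h\eta-\ell/h)$. Put
\[
m_h(\zeta)=\sup\{|\widehat\Phi_{2,h}(\eta)|:\ \eta|_\fv=\zeta\},\qquad\zeta\in\fv^*.
\]
By \eqref{char} and a change of variables,
\[
\|\pi_\xi(\varphi_h)\|_{HS}^2=\tr\pi_\xi(\varphi_h*\varphi_h)\le\frac1{(2\pi)^d|\Pf(h^2\xi)|}\int_{\fv^*}m_h(\zeta)\,d\zeta .
\]
From \eqref{gauss} we get $m_0(\zeta)=2^de^{-|\zeta|^2}$, and by Step 1, $\int m_h\to\int m_0=(2\pi)^d$. So $\|\pi_\xi(\varphi_h)\|_{HS}^2<9/8$ for small $h$, uniformly in $\xi$. The self-adjoint operator $\pi_\xi(\varphi_h)$ then has at most one eigenvalue in $[3/4,2]$, counted with multiplicity. Together with Step 2, this shows that $\rank\pi_\xi(J_hb_h)\le1$ for all $\xi\in\g^*$.

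\underline{Step 4}: The size of $b_h$. Let $\sigma_h$ be the spectral measure, at the vector $a_h$, of left convolution by $a_h$ on $L^2(G_h)$. It is supported in $[-\|\Phi\|_1,\|\Phi\|_1]$, and
\[
\int t^k\,d\sigma_h(t)=a_h^{*(k+2)}(0)\longrightarrow(2\pi)^{-d}\big(4\pi(k+2)\big)^{-\nu/2}\qquad(h\to0).
\]
Hence $\sigma_h$ converges weakly to a measure $\sigma_0$ with these moments. The even moments are bounded, so $\supp\sigma_0\subset[-1,1]$. The odd moments are positive and do not decay exponentially, so $1\in\supp\sigma_0$. Therefore
\[
\|b_h\|_2^2=\int\frac{\kappa(t)^2}{t^2}\,d\sigma_h(t)\longrightarrow\int\frac{\kappa(t)^2}{t^2}\,d\sigma_0(t)>0 .
\]

Finally put $\psi_h(x)=\operatorname{Re}b_h(x/h)$. The transform of $J_hb_h$ vanishes unless $h^2\xi(X_1)\in[\frac12,2]$, and that of its conjugate vanishes unless $-h^2\xi(X_1)\in[\frac12,2]$. Both have rank at most one. This proves (ii) and (iii). It also shows that $b_h\perp\overline{b_h}$, so $\|\psi_h\|_2^2=\frac12h^n\|b_h\|_2^2$. The upper bound in (i) comes from Lemma \ref{dix}.
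\end{proof}

Let $h_k=3^{-k}h_0$, and let $\V_k$ be the complex linear span of the left translates of $\psi_{h_k}$. For $u\in\V_k$, the operator $\pi(u)$ is a left multiple of $\pi(\psi_{h_k})$. The intervals $[h_k^{-2}/2,2h_k^{-2}]$ are disjoint. Hence Lemma \ref{peak} gives
\begin{equation}\label{sum}
\rank\pi\Big(\sum_{k\ge0}u_k\Big)\le1\qquad\text{for every }\pi\in\widehat G,
\end{equation}
whenever $u_k\in\V_k$ and the series converges in $L^1(G)$.

\begin{lemma}\label{oscI}
The sequence $(\V_k)$ is oscillating in setting {\rm(I)}.
\end{lemma}

\begin{proof}
Write $h=h_k$, and let $B_h$ be the closed Euclidean ball of radius $h$ centred at $0$. Choose a maximal family $(x_i)$ for which the sets $x_iB_h$ are disjoint. The sets $x_iB_hB_h\subset x_iB_{Ch}$ then cover $G$.

Put $\omega(x)=\tau_h(x/h)$. For $y\in x_iB_h$ we have $\omega(y^{-1}x)\le2\omega(x_i^{-1}x)$. For $M>nr$, \eqref{tau} gives
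\[
\sum_i\omega(x_i^{-1}x)^{-M}\le\frac{2^M}{|B_h|}\int_G\omega(y^{-1}x)^{-M}dy\le C .
\]
By Lemma \ref{peak}(i), there is $C_0$, independent of $x$ and $h$, such that
\begin{equation}\label{overlap}
\sum_i\Big(1+\frac{|x_i^{-1}x|}h\Big)|\psi_h(x_i^{-1}x)|\le C_0 .
\end{equation}
For any signs $\epsilon_i=\pm1$, the function $s=C_0^{-1}\sum_i\epsilon_iL_{x_i}\psi_h$ is therefore continuous, with values in $[-1,1]$.

Let first $g\in C_c^\infty(G)$, and put $v=C_0^{-1}\sum_i\epsilon_ig(x_i)L_{x_i}\psi_h\in\V_k$. We have $|g(x_i)-g(x)|\le C_g|x_i^{-1}x|$, and the left side vanishes unless $x$ or $x_i$ lies in $\supp g$. A fixed compact set contains $O(h^{-n})$ of the points $x_i$, and $\int|x||\psi_h(x)|\,dx=O(h^{n+1})$. With \eqref{overlap}, this gives
\begin{equation}\label{approx}
\|v-sg\|_\infty+\|v-sg\|_1=O(h),
\end{equation}
uniformly in the signs. By Lemma \ref{peak}(iii) with $\xi=0$ we have $\int v=0$, so $\int sg=O(h)$. By density, the first and third conditions in \eqref{osc} hold for every $g\in\X$ and every choice of signs.

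Now let the signs be independent and symmetric. For $g\in C_c^\infty(G)$,
\[
\mathbb E\|v\|_2^2=C_0^{-2}\|\psi_h\|_2^2\sum_i|g(x_i)|^2,\qquad\|g\|_2^2\le\sum_i\int_{x_iB_{Ch}}|g|^2\le Ch^n\sum_i|g(x_i)|^2+O(h).
\]
By Lemma \ref{peak}(i) and \eqref{approx}, $\liminf_{k\to\infty}\mathbb E\|sg\|_2^2\ge c^2\|g\|_2^2$, with $c>0$ independent of $g$. This extends to all $g\in L^2(G)$, because $|s|\le1$. It remains to choose, for each $k$, signs for which $\|sg\|_2^2$ is at least its mean.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) Apply Lemma \ref{rounding}, with $\varepsilon/2$ in place of $\varepsilon$ and $k_0\ge1$, to $f_0=t\psi_{h_0}$. For small $t>0$ we obtain $f$ with values in $\{-1,0,1\}$ and $|\{f\neq0\}|<\varepsilon$. By \eqref{sum} it satisfies \eqref{rankone}. If $\pi(f_0)\ne0$, then $\pi(u_j)=0$ for all $j$, so $\pi(f)\ne0$. Hence $f\neq0$.

(ii) Write $g=\sum_{k\ge0}g_k$ with $g_k\in C_c(G)$ and $\|g_k\|_1\le4^{-k}\varepsilon/2$ for $k\ge1$. Truncating the modulus of each $g_k$, $k\ge1$, at height $2^{-k}$ changes $g$ on a set of measure at most $\varepsilon/2$, and produces a function $\widetilde g\in L^1(G)\cap C_0(G)$. Apply Lemma \ref{rounding} to $t\widetilde g$. For small $t>0$ we get $F=t\widetilde g+\sum u_j$ with $|F|\le1$ and $|\{F\ne0\}|<\varepsilon/2$. By \eqref{sum}, the function $f=\widetilde g-F/t=-t^{-1}\sum u_j$ has the required properties.
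\end{proof}

\section{Proof of Theorem \ref{T2}}\label{P2}

In view of Section \ref{SI}, it remains to construct the examples when (a) fails. In this section $N=\z$, and we write $\xi=(\zeta,\lambda)\in\fw^*\times\z^*$. We identify $\fw^*$ with the functionals vanishing on $\z$.

Since (a) fails, there is a real homogeneous invariant polynomial $q$ whose degree $p$ in $\zeta$ is at least one. Let $q_p$ be its part of degree $p$ in $\zeta$. Let $\gamma(x)=(4\pi)^{-n/2}e^{-|x|^2/4}$, with Lebesgue measure normalized so that $\|\gamma\|_1=1$, and define $a_h$ by
\[
J_ha_h=h^pD_qJ_h\gamma .
\]
By \eqref{fields}, $a_h$ is $\gamma$ times a polynomial in $(h,x)$, and its value at $h=0$ satisfies
\[
\widehat a_0(\xi)=q_p(\xi)e^{-|\xi|^2}.
\]
By \eqref{casimir}, $\pi_\xi(J_ha_h)=h^pq(\xi)\pi_\xi(J_h\gamma)$. These operators are self-adjoint, so $a_h=a_h^*$, and
\begin{equation}\label{escape}
\|\pi_\xi(J_ha_h)\|\le h^p|q(\xi)| .
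\end{equation}

Choose $\ell\in\fw^*$ and a closed ball $\Omega\subset\z^*$ such that $q_p(\ell,\lambda)\ne0$ on $\Omega$. In particular $\ell\neq0$. Define $\ell_x\in\fw^*$ by $\ell_x(w)=\frac d{dt}\ell(x\cdot tw)|_{t=0}$. It depends only on the coset of $x$ in $G/Z$, and $\ell_0=\ell$. Hence there are a compact neighbourhood $W$ of the identity in $G/Z$ and $\kappa\in C_c^\infty(\R\setminus\{0\})$ such that
\begin{equation}\label{one}
\kappa\big(\widehat a_0(\pm\ell_x,\lambda)\big)=1,\qquad x\in W,\ \lambda\in\Omega .
\end{equation}
Let $b_h=\kappa(a_h)$. With $\X$ as in setting (II) and $h_k=2^{-k}$, put
\[
\V_k=\{u*J_{h_k}b_{h_k}:\ u\in\X\}\subset\X .
\]
These spaces are left invariant. Since $\pi_\xi(J_ha_h)$ is compact and $\kappa$ vanishes near $0$, every element of $\V_k$ has finite rank in every $\pi_\xi$. By \eqref{escape}, each fixed $\pi_\xi$ annihilates $\V_k$ for all large $k$.

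\begin{lemma}\label{oscII}
The sequence $(\V_k)$ is oscillating in setting {\rm(II)}.
\end{lemma}

\begin{proof}
Let $e_h=e^{-i\ell/h}$, which is a function on $G/Z$. For $g\in L^1(G)\cap L^2(G)$,
\[
\overline{e_h(x)}\,\big((e_hg)*J_hb_h\big)(x)=\int_\fw\int_\z e^{i(\ell(x)-\ell(x\cdot(-hw)))/h}\,g\big(x\cdot(-hw)-z\big)\,b_h(w+z)\,dz\,dw .
\]
For fixed $(w,z)$, consider the product of the first two factors as a function of $x$. It has the same $L^1$ and $L^2$ norms as $g$. As $h\to0$ it converges in both norms to $e^{i\ell_x(w)}g(x-z)$; this is clear for $g\in C_c(G)$ and follows in general by density. By Lemma \ref{dix}, $b_h\to b_0$ in $L^1(\g)$, where $\widehat b_0=\kappa\circ\widehat a_0$. So the integral converges in $L^1(G)\cap L^2(G)$ to
\[
Sg(x)=\int_\fw\int_\z e^{i\ell_x(w)}g(x-z)\,b_0(w+z)\,dz\,dw .
\]
We have $(Sg)^\lambda(x)=\kappa(\widehat a_0(\ell_x,\lambda))g^\lambda(x)$. If $g\in\X$ is supported on the cylinder with base $W$, then $Sg=g$ by \eqref{one}. The same argument applies to $-\ell$. For such $g$ we conclude that
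\begin{equation}\label{cos}
\dist_\X\big(g\cos(\ell/h_k),\V_k\big)\to0 .
\end{equation}

Partition $G/Z$ into countably many Borel sets $W_i\subset x_iW$, and put
\[
s_k(x)=\cos\big(\ell(x_i^{-1}x)/h_k\big),\qquad x\in W_i .
\]
By the Riemann--Lebesgue lemma, $s_k\to0$ and $s_k^2\to\frac12$ weak* in $L^\infty(G/Z)$. This gives the first two conditions in \eqref{osc}. Every $g\in\X$ is the sum in $\X$ of the functions $1_{W_i}g$, so the third follows from \eqref{cos} and left invariance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{oscII}, some $\V_k$ contains a function $u\neq0$. Choose $\pi_0\in\widehat G$ with $\pi_0(u)\ne0$. Apply Lemma \ref{rounding} to $f_0=tu$, with $k_0$ so large that $\pi_0$ annihilates $\V_k$ for $k\ge k_0$. The resulting $f\in L^1(G)\cap L^2(G)$ is nonzero, since $\pi_0(f)=t\pi_0(u)$. It is supported on the cylinder with base $\{[f]\neq0\}$, whose measure is as small as we wish by \eqref{size}. For every $\pi\in\widehat G$, the series $\pi(f)=t\pi(u)+\sum_j\pi(u_j)$ has finitely many nonzero terms, each of finite rank.
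\end{proof}

\section{Appendix. Dixmier's functional calculus}

The following construction is due to Dixmier \cite{D}, and the use of exponential weights goes back to Hulanicki \cite{H}. We include the proof because we need bounds that are uniform in $h$.

\begin{lemma}\label{dix}
Let $a_h=a_h^*$, $0<h\le1$, be continuous functions with $|a_h(x)|\le Ce^{-|x|^2/8}$, and let $\kappa\in C_c^\infty(\R\setminus\{0\})$. There are continuous functions $\kappa(a_h)\in L^1(G_h)$ such that
\[
\pi(\kappa(a_h))=\kappa(\pi(a_h))
\]
for every unitary representation $\pi$ of $G_h$, and $|\kappa(a_h)(x)|\le C_M(1+|x|)^{-M}$ for every $M$, uniformly in $h$. If $a_h\to a_0$ in $L^1(\g)$ as $h\to0$, then $\kappa(a_h)$ converges in $L^1(\g)$ to the function with Euclidean Fourier transform $\kappa\circ\widehat a_0$.
\end{lemma}

\begin{proof}
Put $E_h(t)=\sum_{k\ge1}(it)^ka_h^{*k}/k!$, with convolution in $G_h$. By \eqref{tau}, $A=\sup_h\int e^{\tau_h}|a_h|$ is finite and
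\[
\int e^{\tau_h}|E_h(t)|\le e^{A|t|}.
\]
Let $T_h$ be the self-adjoint operator of left convolution by $a_h$ on $L^2(G_h)$. Then $E_h(t)=\phi_t(T_h)a_h$, where $\phi_t(u)=(e^{itu}-1)/u$, so $\|E_h(t)\|_2\le|t|\,\|a_h\|_2$. We use the first estimate where $\tau_h>2A|t|+1$. The remaining set lies in a ball of radius $C(1+|t|)^r$, and there we use the second estimate and the Cauchy--Schwarz inequality. We obtain
\begin{equation}\label{growth}
\int\tau_h^M|E_h(t)|\le C_M(1+|t|)^{M+nr/2}.
\end{equation}

Write $\kappa(u)=\int\beta(t)e^{itu}dt$ with $\beta\in\mathcal S(\R)$, and define $\kappa(a_h)=\int\beta(t)E_h(t)\,dt$. Since $\int\beta=\kappa(0)=0$, we have $\pi(\kappa(a_h))=\kappa(\pi(a_h))$. By \eqref{growth}, $\int\tau_h^M|\kappa(a_h)|\le C_M$. The same holds for $\kappa_1(u)=\kappa(u)/u$, and the regular representation shows that $\kappa(a_h)=\kappa_1(a_h)*a_h$. Continuity and the pointwise bound now follow from \eqref{tau}.

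Convolution in $G_h$ is jointly continuous as a map $[0,1]\times L^1\times L^1\to L^1$, as one checks on $C_c(\g)$. So if $a_h\to a_0$ in $L^1$, then $E_h(t)\to E_0(t)$ in $L^1$ for each $t$, and $E_0(t)$ has Fourier transform $e^{it\widehat a_0}-1$. Dominated convergence, justified by \eqref{growth}, gives the last assertion.
\end{proof}

\end{document}
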